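\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em}

\title[Minimal periods for non-even potentials]{Minimal periods of Hamiltonian systems with non-even potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $V\ge0$ be a $C^2$ potential on $\R^n$, $n\ge2$, which is superquadratic at the origin and at infinity in the sense of Rabinowitz. No symmetry is assumed. For every $T>0$ we show that $\ddot q+\nabla V(q)=0$ has a brake orbit of minimal period $T/k$ with $k\le n-1$. Thus one of $T$ and $T/2$ is a minimal period in $\R^3$, and $T$ is one in the plane. If the Hill regions are strongly convex and $V$ is convex near its zero set, then $k\le2$ in every dimension, however far $V$ is from being convex elsewhere.
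\end{abstract}
\maketitle

\section{Introduction and main results}

A variational method gives a solution of a prescribed period $T$, but this solution may close up at an earlier time $T/k$. We bound $k$ for the system
\begin{equation}\label{eq:system}
 \ddot q(t)+\nabla V(q(t))=0,\qquad q(t)\in\R^n,
\end{equation}
when the potential has no symmetry. Our standing hypotheses, labelled as in \cite{DW}, are:
\begin{itemize}
\item[$(\mathrm{V1'})$] $V\in C^2(\R^n,\R)$;
\item[$(\mathrm{V2})$] for some $\mu>2$ and $r_0>0$, $0<\mu V(x)\le\ip{\nabla V(x)}{x}$ whenever $|x|\ge r_0$;
\item[$(\mathrm{V3})$] $V(x)=o(|x|^2)$ as $x\to0$;
\item[$(\mathrm{V4})$] $V\ge0$.
\end{itemize}

Rabinowitz \cite{R} found nonconstant $T$-periodic solutions under these conditions, even for $V\in C^1$, and conjectured that $k=1$ can be achieved. Two kinds of extra hypothesis have led to positive answers. One is convexity, as in the theorem of Ekeland and Hofer \cite{EH} and in the work of Liu \cite{Liu}, Zhang \cite{Zhang} and Zhou \cite{Zhou} on reversible systems. The other is evenness of $V$. There Long \cite{L93} obtained $k\in\{1,3\}$, and Duan and Wu \cite{DW} recently excluded $k=3$.

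With neither hypothesis, the published estimates are those of Long, who proved $k\le n+2$ in \cite{L94} and $k\le n+1$ in \cite{L97}. His solutions are \emph{brake orbits}, that is, nonconstant periodic solutions with $q(-t)=q(t)$. Our first result lowers this bound.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and assume $(\mathrm{V1'})$ and $(\mathrm{V2})$--$(\mathrm{V4})$. For every $T>0$, the system \eqref{eq:system} has a brake orbit with minimal period $T/k$ for an integer $k$ with $1\le k\le n-1$.
\end{theorem}

For $n=3$ this gives minimal period $T$ or $T/2$. For $n=2$ it is Rabinowitz's conjecture for $C^2$ potentials.

The second result is independent of the dimension. It replaces convexity of $V$ by convexity of the Hill regions $\{V\le E\}$:
\begin{itemize}
\item[$(\mathrm{V6})$] wherever $V(x)>0$, we have $\nabla V(x)\ne0$ and $D^2V(x)$ is positive definite on $\nabla V(x)^\perp$; moreover, $D^2V\ge0$ near $\{V=0\}$.
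\end{itemize}
For example, let $W\ge0$ satisfy $W(0)=0$ and $D^2W>0$. Then $V=h\circ W$ satisfies $(\mathrm{V6})$ if $h\in C^2$, $h(0)=0$, $h'>0$ on $(0,\infty)$, and $h$ is convex near $0$. Away from $0$, the function $h$ may be strongly concave.

\begin{theorem}\label{thm:hill}
Let $n\ge2$, and assume $(\mathrm{V1'})$, $(\mathrm{V2})$--$(\mathrm{V4})$ and $(\mathrm{V6})$. For every $T>0$, the system \eqref{eq:system} has a brake orbit with minimal period $T$ or $T/2$.
\end{theorem}

These theorems do not settle the conjecture for $n\ge3$. Remark~\ref{rem:scope} explains where the method stops.

We work in Long's space of even functions \cite{L94} and use his cutoff velocity fields. The operation of deleting motion near a turning point and inserting a rest is due to Duan and Wu \cite{DW}, who applied it to paths through a mountain pass. Without evenness the relevant class has degree $n+1$, so paths no longer suffice. We extend their surgery to a product on chains. The idea of removing the homology of iterates by explicit homotopies goes back to Bangert and Klingenberg \cite{BK} for closed geodesics.

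\subsection*{Sketch of the proofs}
The linking which produces Rabinowitz's solution is detected by an $(n+1)$-cocycle $\omega$ that depends only on the \emph{image} of a path. A path $\gamma$ can be folded, that is, replaced by $\gamma\circ\varphi$ for a zigzag $\varphi$ of the parameter interval. Folding does not change the image, so $\omega$ vanishes on every family swept out by folding (Lemma~\ref{lem:omega}).

If a $k$-fold iterate has the least Morse index allowed by the iteration inequality, then its negative disc is such a family (Proposition~\ref{prop:surgery}). When all solutions are high iterates, every cell of dimension at most $n+1$ is of this kind. We assemble these cells by induction on the action and find that $\omega$ vanishes on all relative cycles, a contradiction. For Theorem~\ref{thm:hill} we also construct $n-1$ negative directions along every brake orbit (Lemma~\ref{lem:hill}).

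Section~\ref{sec:prelim} contains the variational and topological tools. Section~\ref{sec:proof} contains the surgery and the proofs of both theorems.

\section{Some preliminaries}\label{sec:prelim}

\subsection{The variational framework}
Fix $n\ge2$ and $T>0$. Put $L=T/2$ and $X=H^1([0,1],\R^n)$. For a potential $U$ and an integer $j\ge1$, set
\[
 I_j(\gamma)=I_j^U(\gamma)=\int_0^1\Bigl(\frac{j^2}{2L}|\gamma'|^2-L\,U(\gamma)\Bigr)ds .
\]
This is $j$ times the action of $t\mapsto\gamma(jt/L)$ on $[0,L/j]$. The \emph{unfolding} $\gamma^m\in X$ traverses $\gamma$ a total of $m$ times, alternately forwards and backwards. Thus $I_j(\gamma^m)=I_{jm}(\gamma)$.

Define a continuous map $\Psi:X\to\R^n\times\R$ as follows. Its first component is the centre of the smallest coordinate box containing $\gamma([0,1])$, and its second is the diameter of $\gamma([0,1])$. On $S=\Psi^{-1}(0,\rho)$ we have $\|\gamma\|_\infty\le\sqrt n\rho/2$ and $\|\gamma'\|_2\ge\rho$. By $(\mathrm{V3})$ we can fix $\rho>0$ so that
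\[
 I_1^V\ge2c_0\quad\text{on }S,\qquad c_0:=\rho^2/(8L).
\]
Let $e$ be a unit vector and consider the cube of paths
\[
 \mathcal Q=\{s\mapsto z+r(s-\tfrac12)e:\ z\in[-R,R]^n,\ 0\le r\le R\}.
\]
On it, $\Psi=(z,r)$. Condition $(\mathrm{V2})$ gives $V(x)\ge b_1|x|^\mu-b_2$ with $b_1>0$. Together with $(\mathrm{V4})$, this lets us fix $R>\rho$ such that $I_1^V\le0$ on $\partial\mathcal Q$. Fix $C>\max_{\mathcal Q}I_1^V$.

Let $\mathcal P$ be the closure of $\R\oplus C_c^\infty(\R^n)$ in the norm
\[
 \|g\|=\sup\bigl(|g|+(1+|x|)|\nabla g|+|D^2g|\bigr).
\]
We call $U=V+g$ \emph{admissible} if $g\in\mathcal P$, $g\ge0$ and $\|g\|<\min\{1,c_0/L\}$. All potentials below are admissible, and their convergence refers to this norm. They satisfy
\begin{equation}\label{eq:link}
 I_1\ge c_0\text{ on }S,\qquad I_1\le0\text{ on }\partial\mathcal Q,\qquad I_1<C\text{ on }\mathcal Q.
\end{equation}

\subsection{Compactness, critical points and primitive orbits}
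The critical points of $I_j$ are the paths $\gamma(s)=q(Ls/j)$, where $\ddot q+\nabla U(q)=0$ and $\dot q(0)=\dot q(L/j)=0$. We consider only those of positive value, which are nonconstant because $U\ge0$.

By uniqueness for the differential equation, $q$ is symmetric about each zero of $\dot q$, and $\ddot q\ne0$ there. These zeros therefore form a group $a\Z$. The minimal period is $2a$, since half of any period is a zero of $\dot q$. We call $k=L/a$ the \emph{order} of $\gamma$ and $\beta(s)=q(as)$ its \emph{primitive orbit}. Thus $q$ has minimal period $T/k$, the path $\beta$ is critical for $I_k$, and $\gamma=\beta^{k/j}$. Also, $\gamma^j$ is critical for $I_1$, with the same value and order.

\begin{lemma}\label{lem:ps}
Each $I_j$ is of class $C^2$ and satisfies the Palais--Smale condition. The critical points with values in $(0,C]$ are uniformly bounded and have bounded order, independently of $j$ and $U$. If $U_\nu\to U$, every sequence of critical points of $I_j^{U_\nu}$ with values in $[c_0,C]$ has a subsequence converging to a critical point of $I_j^U$. The Morse index is lower semicontinuous under this convergence.
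\end{lemma}

\begin{proof}
The function $\ip{\nabla U}{x}-\mu U$ is bounded below uniformly in $U$. Hence $\mu I_j(\gamma)-DI_j(\gamma)\gamma$ controls $\|\gamma'\|_2^2$, and then $I_j(\gamma)$ controls $\int|\gamma|^\mu$. This gives boundedness, and the compact embedding $X\subset C^0$ gives convergence. The Hessians converge in norm, which proves semicontinuity. Finally, if $|D^2U|\le\Lambda$ along $q$, then
\[
 (\pi/a)^2\int_0^a|\dot q|^2\le\int_0^a|\ddot q|^2=\int_0^a\ip{D^2U(q)\dot q}{\dot q}\le\Lambda\int_0^a|\dot q|^2 .
\]
This bounds the order.
\end{proof}

\subsection{Negative directions along iterates}
Let $q,a,\beta$ be as above. Up to a time rescaling and a positive factor, the Hessian at $\beta^m$ is
\[
 Q_m(w)=\int_0^{ma}\bigl(|w'|^2-\ip{D^2U(q)w}{w}\bigr)dt,\qquad w\in H^1([0,ma],\R^n).
\]
Put $i(\beta)=\ind Q_1$. The \emph{pieces} $w_1,\dots,w_m$ of $w$ are its restrictions to the intervals $[(l-1)a,la]$, reflected back to $[0,a]$. Then $Q_m(w)=\sum_lQ_1(w_l)$.

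Let $h_l$ equal $\dot q$ on $[(l-1)a,la]$ and zero elsewhere. Integration by parts gives
\begin{equation}\label{eq:h}
 Q_m(h_l,w)=\ip{\ddot q(la)}{w(la)}-\ip{\ddot q((l-1)a)}{w((l-1)a)}.
\end{equation}
These $m$ functionals are independent, and $Q_m$ vanishes on $\mathcal H_m=\operatorname{span}\{h_l\}$. In particular $\mathcal H_m\cap\ker Q_m=0$. Let $W_m$ be the common kernel of the functionals \eqref{eq:h}. Splitting off $m$ hyperbolic planes, we obtain
\begin{equation}\label{eq:split}
 \ind Q_m=m+\ind(Q_m|_{W_m}),\qquad \ker(Q_m|_{W_m})=\mathcal H_m\oplus\ker Q_m .
\end{equation}

\begin{lemma}\label{lem:iterate}
\leavevmode
\begin{enumerate}
\item We have $i(\beta)\ge1$ and $\ind Q_m\ge i(\beta)+m-1$.
\item If $i(\beta)=1$, then $\ind Q_m=m$, and $\ker Q_m$ consists of unfoldings of elements of $\ker Q_1$.
\item Suppose $i(\beta)=1$, $U_\nu\to U$, and critical points $x_\nu$ of $I_j^{U_\nu}$ converge to $\beta^m$. Then $x_\nu=\beta_\nu^m$ with $\beta_\nu$ primitive, for large $\nu$.
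\end{enumerate}
\end{lemma}

\begin{proof}
Unfolding maps $W_1$ into $W_m$, so (i) follows from \eqref{eq:split}.

If $i(\beta)=1$, then $Q_1\ge0$ on $W_1$. The pieces of any $w\in W_m$ lie in $W_1$, so $Q_m\ge0$ on $W_m$ and $\ind Q_m=m$. Let $w\in\ker Q_m$. Then $Q_1(w_l)=0$ for every $l$, so $w_l=v_l+\kappa_l\dot q$ with $v_l\in\ker Q_1$. The Jacobi fields $v_l$ and $v_{l+1}$ agree at an endpoint, where both have zero derivative. Hence they coincide. Thus $w$ minus the unfolding of $v_1$ lies in $\mathcal H_m\cap\ker Q_m=0$. This proves (ii).

For (iii), let $X^\perp$ consist of the fields whose pieces sum to zero. It is complementary and $Q_m$-orthogonal to the space of unfoldings. By (ii), $Q_m$ is nondegenerate on $X^\perp$. Write $x_\nu=\beta_\nu^m+y_\nu$ with $y_\nu\in X^\perp$. The derivative of $I_j^{U_\nu}$ vanishes on $X^\perp$ both at $x_\nu$ and at $\beta_\nu^m$. Subtracting and using nondegeneracy gives $y_\nu=0$ for large $\nu$. Orders are bounded and $\beta_\nu\to\beta$, so $\beta_\nu$ is eventually primitive.
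\end{proof}

\subsection{Nondegenerate potentials}
Call $U$ \emph{nondegenerate} if all critical points of $I_1$ with values in $[c_0,C]$ are nondegenerate. The same then holds for every $I_j$, because a kernel vector unfolds to a kernel vector. These critical points are finite in number. The next proof follows the usual induction for bumpy metrics \cite{An}.

\begin{lemma}\label{lem:bumpy}
There are nondegenerate admissible potentials arbitrarily close to $V$.
\end{lemma}

\begin{proof}
Let $\beta$ be primitive. The function $U\circ\beta$ attains its maximum only at the endpoints. Moreover $\beta(1)\ne\beta(0)$, since $a$ is not a period, and $\beta''(0)\ne0$. So there is an interval $J\subset(0,a)$ near $0$ on which $q$ is an embedding, and whose image is not visited at other times in $[0,a]$. We also note:

\smallskip\noindent
$(*)$ If $w\in\ker Q_m$ is a constant multiple of $\dot q$ on an interval, then $w=0$.
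\smallskip

\noindent Indeed, $w=\lambda\dot q$ everywhere by uniqueness, and $0=w'(0)=\lambda\ddot q(0)$.

\emph{Primitive orbits.} Suppose $w\in\ker Q_1$ and $\int_0^a\ip{\nabla g(q)}{w}=0$ for all $g\in C_c^\infty$, hence for all $g\in C_c^1$. Use functions supported near $q(J)$. Those vanishing on the arc show that $w=\lambda(t)\dot q$ on $J$. The others then show that $\lambda$ is constant, so $w=0$. Thus $(g,\gamma)\mapsto\nabla I_k^{V+g}(\gamma)$ is a submersion at each primitive critical point. By the Sard--Smale theorem for $C^1$ Fredholm maps of index zero, all primitive critical points of $I_k$ are nondegenerate for generic $g$.

\emph{Iterates.} Suppose $\ker Q_1=0$. Let $g_0=\chi\operatorname{dist}(\cdot,q(J))^2$, where $\chi\ge0$ is a bump function at an interior point of the arc. This function is $C^2$, since $q$ is $C^3$. Adding $\varepsilon g_0$ to $U$ preserves $q$ and replaces $Q_m$ by $Q_m-\varepsilon P$. Here $P\ge0$, and $P(w)=0$ forces $w=\lambda(t)\dot q$ on an interval.

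If $Q_m-\varepsilon P$ were degenerate for a sequence $\varepsilon\downarrow0$, unit kernel vectors would subconverge to some $w\in\ker Q_m\setminus\{0\}$. Pairing them with $w$ gives $P(w)=0$. The quantity $\ip{\dot q}{w'}+\ip{\nabla U(q)}{w}$ is conserved and has the same value on all pieces of $w$. Their sum lies in $\ker Q_1=0$, so this value is zero. Where $w=\lambda\dot q$, it equals $\lambda'|\dot q|^2$. This contradicts $(*)$. So $\beta^m$ becomes nondegenerate for all small $\varepsilon>0$.

\emph{Induction.} Work in the open set of admissible $V+g$ with $\inf g>0$. Let $\mathcal G_k$ be the subset on which all critical points of $I_1$ with values in $[c_0,C]$ and order at least $k$ are nondegenerate. By Lemma~\ref{lem:ps}, $\mathcal G_k$ is open, and it is the whole set for large $k$. Starting in $\mathcal G_{k+1}$, the first perturbation makes all critical points of $I_k$ in this range nondegenerate, hence finite in number. The second, applied to the primitive ones in turn, moves us into $\mathcal G_k$. Thus $\mathcal G_1$ is dense.
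\end{proof}

\subsection{Sublevels and reparametrization}
We use a Maupertuis form of the action:
\[
 f_j(\gamma)=\max_{E\ge\max U\circ\gamma}\Bigl(j\int_0^1\sqrt{2(E-U(\gamma))}\,|\gamma'|\,ds-LE\Bigr).
\]
It is continuous in $\gamma$ and $U$. It is unchanged by reversal and by monotone surjective reparametrization. The arithmetic--geometric mean inequality gives $f_j\le I_j$. Since $E\ge0$,
\begin{equation}\label{eq:ratio}
 f_j\le(j/j')\,f_{j'}\qquad(j\le j').
\end{equation}
Write
\[
 Y_j^c=\{f_j<c\},\qquad B_j=Y_j^{c_0}.
\]
Throughout, chains are normalized cubical singular chains with coefficients in $\Z_2$. Thus a cube which is independent of one of its coordinates counts as zero.

\begin{lemma}\label{lem:reparam}
The value $f_j(\gamma)$ is the infimum of $I_j$ over the reparametrizations of $\gamma$. The inclusion $\{I_j<c\}\subset Y_j^c$ induces an isomorphism in homology.
\end{lemma}

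\begin{proof}
Reparametrize $\gamma$ using a positive continuous time density $\nu$ of total mass one. The new action is
\[
 \int_0^1\Bigl(\frac{j^2|\gamma'|^2}{2L\nu}-L\,U(\gamma)\nu\Bigr)ds,
\]
which is convex in $\nu$. Put $E_0=\max U\circ\gamma$ and
\[
 \nu_E=\frac{j(|\gamma'|+\varepsilon)}{L\sqrt{2(E-U(\gamma))}} .
\]
Choose $E\ge E_0+\varepsilon$ with $\int\nu_E=1$, if possible. Otherwise take $E=E_0+\varepsilon$ and add the missing mass where $U(\gamma)>E_0-\varepsilon$. In both cases the action is at most $f_j(\gamma)+j\varepsilon\sqrt{2E}+2L\varepsilon$, and $E$ stays bounded as $\varepsilon\to0$. Approximation by continuous densities proves the first assertion.

By convexity and a partition of unity, $\nu$ can be chosen continuously in $\gamma$ with action below $f_j(\gamma)+\varepsilon$. The densities $1-\theta+\theta\nu$ give a homotopy which preserves $f_j$ and along which the action is at most $\max\{I_j(\gamma),f_j(\gamma)+\varepsilon\}$. Applying it to compact sets, with $\varepsilon$ small, proves the second assertion.
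\end{proof}

Let $x$ be a critical point of $I_j$ with value $c$ and index $p$. A \emph{negative disc} $N_x$ is a small disc centred at $x$ in a maximal negative definite subspace of the Hessian. For $b>c$ it defines a class $[N_x]\in H_p(Y_j^b,Y_j^c)$, independent of the choices.

Lemma~\ref{lem:reparam} and standard Morse theory \cite[Chapter I]{Ch} give two facts for nondegenerate $U$ and $c_0\le c<b\le C$.
\begin{itemize}
\item[(M1)] If $I_j$ has no critical value in $(c,b)$, the negative discs at level $c$ form a basis of $H_*(Y_j^b,Y_j^c)$.
\item[(M2)] If $I_j$ has no critical point of index $p$ with value in $[c_0,C]$, then $H_p(Y_j^c,B_j)=0$.
\end{itemize}

\subsection{Folds and the linking cocycle}
Let $F_k$ be the space of piecewise linear surjections $\varphi:[0,1]\to[0,1]$ with constant $|\varphi'|$ and at most $k$ intervals of monotonicity, called laps. It carries the $H^1$ topology and the involution $\tau\varphi=1-\varphi$. Composition maps $F_k\times F_{k'}$ into $F_{kk'}$.

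For $\ell$ in the standard simplex $\Delta^{k-1}$, let $\varphi_\ell\in F_k$ have successive laps of lengths $\ell_1,\dots,\ell_k$, the first one increasing. The maps $\varphi_\ell$ and $\tau\varphi_\ell$ attach two $(k-1)$-cells to $F_{k-1}$. The faces $\ell_1=0$ and $\ell_k=0$ cover the two top cells of $F_{k-1}$, and the other faces go into $F_{k-2}$. Hence $F_k$ has the mod $2$ homology of $S^{k-1}$.

We can therefore choose $(k-1)$-chains $e_k$ in $F_k$ inductively so that
\begin{equation}\label{eq:ek}
 e_1=\mathrm{id},\qquad s_k:=e_k+\tau e_k,\qquad \partial e_k=s_{k-1},\qquad\partial s_k=0 .
\end{equation}
Here $e_k$ is the cell $\ell\mapsto\varphi_\ell$ plus a chain in $F_{k-1}$, and $e_2$ is that cell itself.

For chains $Z$ in $X$ and $E$ in $F_k$, let $Z\times E$ be the image of their product under the continuous map $(\gamma,\varphi)\mapsto\gamma\circ\varphi$. The path $\gamma\circ\varphi$ has the same image as $\gamma$ and covers it at most $k$ times. Thus
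\begin{equation}\label{eq:fold}
 f_j(\gamma\circ\varphi)\le f_{jk}(\gamma)\qquad(\varphi\in F_k),
\end{equation}
and $Z\times E$ lies in $Y_j^c$ if $Z$ lies in $Y_{jk}^c$. If $\sigma$ denotes reversal of paths, then $Z\times\tau E=\sigma Z\times E$. In particular,
\begin{equation}\label{eq:sigma}
 Z\times s_k=(Z+\sigma Z)\times e_k,\qquad (Z+\sigma Z)\times s_k=0 .
\end{equation}

\begin{lemma}\label{lem:omega}
There is an $(n+1)$-cocycle $\omega$ on $X$ with the following properties.
\begin{enumerate}
\item It vanishes on chains in $B_1$.
\item The cube $\mathcal Q$ is a relative cycle of $(Y_1^C,B_1)$, and $\omega(\mathcal Q)=1$.
\item $\omega(Z\times E)=0$ whenever $\dim E\ge1$ or $E=s_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull back by $\Psi$ a cocycle generating $H^{n+1}(\R^{n+1},\R^{n+1}\setminus\{(0,\rho)\})$. The set $S$ is invariant under reparametrization, so \eqref{eq:link} and Lemma~\ref{lem:reparam} give (i) and (ii). Since $\Psi(\gamma\circ\varphi)=\Psi(\gamma)$, the image of $Z\times E$ under $\Psi$ consists of degenerate cubes when $\dim E\ge1$. For $E=s_1$ it is twice the image of $Z$.
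\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:hill}}\label{sec:proof}

\subsection{The surgery at an iterate}
The following proposition allows degenerate critical points.

\begin{proposition}\label{prop:surgery}
Let $x=\beta^m$ be a critical point of $I_j$ with value $c>0$, where $\beta$ is primitive and $m\ge2$. Suppose its index is $p=i(\beta)+m-1$, and let $c<b<mc/(m-1)$. Then there is a relative $i(\beta)$-cycle $D$ of $(Y_{jm}^b,Y_{jm}^c)$ such that
\[
 [N_x]=[D\times e_m]\quad\text{in }H_p(Y_j^b,Y_j^c).
\]
\end{proposition}

By \eqref{eq:ratio}, $D$ lies in $Y^c_{j(m-1)}$. So $D\times e_m$ is a relative cycle by \eqref{eq:ek} and \eqref{eq:fold}.

\begin{proof}
Replacing $L$ by $L/j$, we may assume $j=1$. We use the physical time interval $[0,L]=[0,ma]$.

\medskip\noindent
\textbf{Step 1: varying the primitive orbit.}
By \eqref{eq:split}, $Q_1$ is negative definite on a subspace $N\subset W_1$ of dimension $i(\beta)-1$. By density, we may take its elements smooth and constant near each endpoint. Choose a field $w_*$ with the same two properties and with $w_*(0)=0$, $w_*(a)=\nabla U(q(a))$.

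For $z\in W_1$ we have $\ip{\nabla U(q(0))}{z(0)}=\ip{\nabla U(q(a))}{z(a)}$. The implicit function theorem therefore gives $r(z)=o(|z|)$ such that, for small $z\in N$,
\[
 \gamma_z=q|_{[0,a]}+z+r(z)w_*\quad\text{satisfies}\quad U(\gamma_z(0))=U(\gamma_z(a))=:E_z .
\]
Let $A(z)$ be the action of $\gamma_z$ on $[0,a]$. Then $mA(0)=c$ and $A(z)<A(0)$ for $z\ne0$.

Near the endpoints, $\gamma_z'=\dot q$. Also $U(\gamma_z)\le E_z$ there, because $\dot q(t)=-t\nabla U(q(0))+o(t)$ with $\nabla U(q(0))\ne0$, and likewise at $a$.

\medskip\noindent
\textbf{Step 2: cutting and resting.}
Put $m_0=m_m=1$ and $m_l=2$ for $0<l<m$. Let $y=(y_0,\dots,y_m)$ be small, with $\sum m_ly_l=0$. Modify the $m$-fold unfolding of $\gamma_z$ as follows. At the $l$-th turning time, shorten each adjacent pass by the time $y_l$ if $y_l\ge0$, and prolong it by a rest of duration $|y_l|$ if $y_l<0$. The passes still join, and the total duration is still $L$.

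Call the resulting path $\Gamma(z,y)$. It depends continuously on $p$ parameters. Let $J_l$ be the interval removed from a pass at the $l$-th turning time, which is empty if $y_l\le0$. The terms $E_z\sum m_ly_l$ cancel, leaving
\begin{equation}\label{eq:loss}
 I_1(\Gamma(z,y))=mA(z)-\sum_lm_l\int_{J_l}\bigl(\tfrac12|\dot q|^2+E_z-U(\gamma_z)\bigr)dt .
\end{equation}
A nonzero $y$ has a positive entry. So this value is less than $c$ unless $(z,y)=0$.

On the $l$-th pass, time is shifted by $\theta_l=\sum_{l'<l}m_{l'}y_{l'}$. We claim that
\begin{equation}\label{eq:tangent}
 \Gamma(z,y)=x+z^m+\sum_{l=1}^m\theta_lh_l+o(|z|+|y|)\quad\text{in }H^1 .
\end{equation}
Outside intervals of length $O(|y|)$ around the turning times, the derivative of the error is uniformly $o(|z|+|y|)$. Inside them, every term has derivative $O(|y|)$, which contributes $O(|y|^{3/2})$ to the $L^2$ norm. The error at time $0$ is $O(|y|^2)$. This proves the claim.

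\medskip\noindent
\textbf{Step 3: $\Gamma$ represents $[N_x]$.}
The map $y\mapsto\theta$ is a linear isomorphism. Since $z^m\in W_m$,
\[
 Q_m\bigl(z^m+\textstyle\sum\theta_lh_l\bigr)=mQ_1(z)\le0 .
\]
These vectors form a $p$-dimensional nonpositive subspace meeting $\ker Q_m$ only in $0$. It therefore projects isomorphically onto the negative eigenspace $X^-$.

Fix $r>0$ so that, on the ball of radius $2r$ about $x$, we have $I_1<b$ and $I_1$ is strictly concave along $X^-$. Restrict $\Gamma$ to a much smaller parameter ball $\mathbb B$. On $\partial\mathbb B$ write $\Gamma=x+v+w$, with $v\in X^-$ and $w\perp X^-$.

By \eqref{eq:tangent}, $v\ne0$ and $\|w\|=O(\|v\|)$. Hence
\[
 DI_1(x+v+w)v=Q_m(v)+o(\|v\|^2)<0 .
\]
By concavity, we can stretch $v$ to length $r$ without increasing $I_1$. We can then shrink the small vector $w$ to zero, staying below $c$. This deforms $\Gamma|_{\partial\mathbb B}$, within $\{I_1<c\}$ and within the ball, to a map of degree $\pm1$ onto $\partial N_x$. The ball is convex, so $[\Gamma]=[N_x]$.

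\medskip\noindent
\textbf{Step 4: $\Gamma$ is a folded family.}
For small $t\in\R$, let $\gamma_{z,t}\in X$ be the restriction of $\gamma_z$ to $[t^+,a-t^-]$, rescaled to $[0,1]$. Here $t^\pm=\max\{\pm t,0\}$. The pairs $(z,t)$ fill a disc $\mathbb D$ of dimension $i(\beta)$.

The unfolding $\gamma_{z,t}^m$ is, up to monotone reparametrization, a path $\Gamma(z,y)$. For this take $y_l=|t|$ on one parity class of indices and $y_l\le0$ on the other. By \eqref{eq:loss}, $f_m(\gamma_{z,t})\le c$, with strict inequality for $(z,t)\ne0$.

Define
\[
 G(z,t,\ell)=\gamma_{z,t}\circ\varphi_\ell\qquad\text{on }\mathbb D\times\Delta^{m-1},
\]
and let $o$ be the centre of this product. Then $f_1\circ G\le c$, with strict inequality away from $o$. For $(z,t)\ne0$ this follows from \eqref{eq:fold}. If $(z,t)=0$ and $\ell$ is not the barycentre, some subarc of $\beta$ is covered fewer than $m$ times, which strictly lowers $f_1$.

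Given $y$, put
\[
 t(y)=\min_{l\text{ even}}y_l^+-\min_{l\text{ odd}}y_l^+,\qquad \ell_l(y)\ \text{proportional to}\ a-y_{l-1}^+-y_l^+ .
\]
At least one of the two minima is zero. Set $\Pi(z,y)=(z,t(y),\ell(y))$. Then $\Gamma(z,y)$ is $G(\Pi(z,y))$ composed with a nondecreasing piecewise linear surjection. Interpolating this surjection with the linear one gives a homotopy which preserves $f_1$.

Moreover, $\Pi(z,y)=o$ forces all $y_l^+$ to vanish, so $(z,y)=0$. Thus $[\Gamma]$ is the image under $G$ of a class in
\[
 H_p(\mathbb D\times\Delta^{m-1},(\mathbb D\times\Delta^{m-1})\setminus\{o\})=\Z_2 .
\]
The generator maps to $[D\times e_m]$, where $D$ is the disc $(z,t)\mapsto\gamma_{z,t}$. We take this $D$, or $D=0$ if the class is zero.
\end{proof}

Let $x$ be a critical point of $I_1$ with index $n+1$ and value $c$. We call it \emph{$k$-foldable} if there is an $(n+2-k)$-chain $D$ in $Y^c_{k-1}$, with $\partial D$ in $Y_k^c$, such that
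\[
 [N_x]=[D\times e_k]\quad\text{in }H_{n+1}(X,Y_1^c).
\]
This notion makes sense even if $x$ is not an iterate.

\begin{corollary}\label{cor:stable}
Let $x=\beta^k$, $k\ge2$, be a critical point of $I_1^U$ with index $n+1=i(\beta)+k-1$. If $(U',x')$ is close enough to $(U,x)$ and $x'$ is a critical point of $I_1^{U'}$ with index $n+1$, then $x'$ is $k$-foldable.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:surgery} shows that $x$ is $k$-foldable. This is witnessed by finitely many singular cubes subject to strict inequalities, which persist for $U'$ and the nearby critical value. Choose $N_x$ so small that the Hessian is negative definite along it on a neighbourhood. Its translate to $x'$ is then a negative disc at $x'$. During the translation, the boundary stays below the new critical value.
\end{proof}

For a nondegenerate potential, we divide $[c_0,C]$ into finitely many \emph{steps} $[c,b]$. Each step satisfies $b<nc/(n-1)$ and has no critical value of $I_1$ in its interior. It then has no critical value of any $I_j$ in its interior.

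\subsection{An index criterion and convex Hill regions}

\begin{proposition}\label{prop:criterion}
Let $1\le d\le n$. Suppose that every critical point of $I_1^V$ with positive value has a primitive orbit with $i(\beta)\ge d$. Then one of these critical points has order at most $n+1-d$.
\end{proposition}

\begin{proof}
Suppose all orders are at least $K=n+2-d$. By Lemma~\ref{lem:iterate}(i), the critical points of positive value have
\[
 \text{index}\ge n+1\text{ for }I_1,\qquad \text{index}\ge d\text{ for }I_K,\qquad \text{index}\ge d+1\text{ for }I_{K-1}.
\]
The last bound holds because no critical point of $I_{K-1}$ is primitive. Equality in the first requires order $K$ and $i(\beta)=d$.

Take a nondegenerate $U$ close to $V$. By Lemma~\ref{lem:ps} and Corollary~\ref{cor:stable}, the three bounds persist for values in $[c_0,C]$, and all critical points of $I_1$ of index $n+1$ in this range are $K$-foldable.

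We show by induction on the steps that $\omega$ vanishes on relative cycles of $(Y_1^c,B_1)$. This is clear for $c=c_0$. Consider a step $[c,b]$ and a critical point $x$ of index $n+1$ at level $c$, with its $d$-chain $D$.

By (M2), we can add to $D$ a chain in $Y_K^c$ to obtain a chain $Z$ with $\partial Z$ in $B_K$. By (M2) again, there is a chain $Z'$ in $Y_{K-1}^c$ with $\partial Z'+Z$ in $B_{K-1}$. Then
\[
 W_x=Z\times e_K+Z'\times s_{K-1}
\]
has boundary in $B_1$ and represents $[N_x]$ in $H_{n+1}(X,Y_1^c)$. Moreover, $\omega(W_x)=0$ by Lemma~\ref{lem:omega}(iii).

By (M1), every relative cycle of $(Y_1^b,B_1)$ is the sum of some $W_x$, a boundary in $X$, and a relative cycle of $(Y_1^c,B_1)$. So $\omega$ vanishes on it. At level $C$ this contradicts Lemma~\ref{lem:omega}(ii).
\end{proof}

\begin{lemma}\label{lem:hill}
Under $(\mathrm{V6})$, every brake orbit of \eqref{eq:system} has $i(\beta)\ge n-1$.
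\end{lemma}

\begin{proof}
Write $A=D^2V(q)$ and $\nabla V=\nabla V(q)$. Note that $V(q(0))>0$, since $q$ is nonconstant. By $(\mathrm{V6})$ and compactness, there is $M\ge0$ such that
\[
 A_M=A+M\,\nabla V\otimes\nabla V
\]
is nonnegative on $[0,a]$ and positive definite at $t=0$. For $\xi\in\R^n$, solve the linear system
\[
 \lambda'=-\tfrac M2\ip{\nabla V}{v},\qquad v'=-\lambda'\dot q,\qquad \lambda(0)=0,\quad v(0)=\xi .
\]
Put $w=v+\lambda\dot q$, so that $w'=\lambda\ddot q$. Differentiation and the equation $\ddot q=-\nabla V$ give
\[
 |w'|^2-\ip{Aw}{w}=-\ip{Av}{v}+2\lambda'\ip{\nabla V}{v}-\frac{d}{dt}\Bigl(2\lambda\ip{\nabla V}{v}+\lambda^2\ip{\nabla V}{\dot q}\Bigr).
\]
The condition $\lambda(a)=0$ defines a subspace of vectors $\xi$ of dimension at least $n-1$. On it,
\[
 Q_1(w)=-\int_0^a\ip{A_Mv}{v}\,dt<0\qquad(\xi\ne0). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hill}]
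Apply Proposition~\ref{prop:criterion} with $d=n-1$.
\end{proof}

\subsection{Exclusion of high orders and completion of the proof}
With $d=1$, Proposition~\ref{prop:criterion} gives order at most $n$. Excluding order $n$ requires more, because cells of dimension $n$ now occur.

\begin{lemma}\label{lem:cells}
Suppose every critical point of $I_1^V$ with positive value has order at least $n$. Then, for nondegenerate $U$ close enough to $V$, the critical points with values in $[c_0,C]$ have the following properties.
\begin{enumerate}
\item The map $\beta\mapsto\beta^n$ is a bijection from the critical points of $I_n$ of index $1$ to those of $I_1$ of index $n$. The former are primitive.
\item Every critical point of $I_1$ of index $n+1$ is $n$-foldable or $(n+1)$-foldable.
\item Every critical point of $I_{n-1}$ has index at least $2$. Those of index $2$ have the form $\beta^2$, with $\beta$ primitive and $i(\beta)=1$.
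\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:iterate}. For $V$, the critical points of $I_1$ have index at least $n$. Index $n$ occurs exactly when $(k,i(\beta))=(n,1)$. Index $n+1$ requires $(k,i(\beta))=(n,2)$ or $(n+1,1)$.

By Lemma~\ref{lem:ps}, a critical point $x$ of $I_1^U$ of index at most $n+1$ is close to one of these, whose index is no larger. If the latter has index $n+1$, Corollary~\ref{cor:stable} applies. If it has index $n$, then $x=\beta^n$ with $\beta$ primitive, by Lemma~\ref{lem:iterate}(iii). Now $x$ has index $n$ exactly when $i(\beta)=1$. If $x$ has index $n+1$, then $i(\beta)=2$, and Proposition~\ref{prop:surgery} applies to $U$.

Conversely, a critical point of $I_n^U$ of index $1$ is primitive, and its $n$-fold unfolding has index $n$. This proves (i) and (ii).

Finally, the critical points of $I_{n-1}^V$ are of the form $\beta^m$ with $m\ge2$. Their index is at least $2$, and equality requires $m=2$ and $i(\beta)=1$. Lemmas~\ref{lem:ps} and~\ref{lem:iterate} carry this over to $U$.
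\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the theorem fails, and take $U$ as in Lemma~\ref{lem:cells}. For $c_0\le c\le C$, property (M2) gives
\begin{equation}\label{eq:vanish}
 H_0(Y_j^c,B_j)=0\quad\text{for all }j,\qquad H_1(Y_{n-1}^c,B_{n-1})=0 .
\end{equation}

A \emph{pair below $c$} consists of a $1$-chain $Z$ in $Y_n^c$ and a $2$-chain $Z'$ in $Y_{n-1}^c$, with $\partial Z$ in $B_n$ and $\partial Z'+Z$ in $B_{n-1}$. Such pairs can be added. Put
\[
 \Phi(Z,Z')=Z\times e_n+Z'\times s_{n-1}.
\]
We write $\equiv$ for equality modulo chains in $B_1$, and prove the following statement by induction on the steps.

\smallskip\noindent
$\mathrm P(c)$: \emph{if $W$ is an $(n+1)$-chain in $Y_1^c$ and $\partial W\equiv\Phi(Z,Z')$ for a pair below $c$, then $\omega(W)=0$.}
\smallskip

The statement $\mathrm P(c_0)$ is Lemma~\ref{lem:omega}(i). The statement $\mathrm P(C)$, applied to $\mathcal Q$ and the zero pair, contradicts Lemma~\ref{lem:omega}(ii).

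So let $[c,b]$ be a step, assume $\mathrm P(c)$, and take $W,Z,Z'$ as in $\mathrm P(b)$. By \eqref{eq:ratio}, both $Y_n^b$ and $Y_{2n-2}^b$ lie in $Y_{n-1}^c$. We lower $Z'$, $Z$ and $W$ in turn, without changing $\omega(W)$.

\medskip\noindent
\textbf{Step 1: lowering $Z'$.}
The chain $Z'$ is a relative cycle of $(Y_{n-1}^b,Y_{n-1}^c)$. By (M1), Lemma~\ref{lem:cells}(iii) and Proposition~\ref{prop:surgery},
\[
 Z'+Z_0\times e_2+\partial Z_3\quad\text{lies in }Y_{n-1}^c
\]
for a $3$-chain $Z_3$ in $Y_{n-1}^b$ and a relative $1$-cycle $Z_0$ of $(Y_{2n-2}^b,Y_{2n-2}^c)$.

By \eqref{eq:vanish} we may assume that $\partial Z_0$ lies in $B_{2n-2}$. We may also choose $Z_1$ in $Y_{n-1}^c$ with $\partial Z_1+Z_0$ in $B_{n-1}$. Then
\[
 Z''=Z_0\times e_2+Z_1\times s_1
\]
has boundary in $B_{n-1}$. By \eqref{eq:sigma},
\[
 Z''\times s_{n-1}=Z_0\times(e_2\circ s_{n-1}),
\]
where $\circ$ is induced by composition of folds. The chain $e_2\circ s_{n-1}$ is an $(n-1)$-cycle in $F_{2n-2}$, since its boundary is $s_{n-1}+\tau s_{n-1}=0$.

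This cycle bounds a chain $E$ in $F_{2n-2}$. For $n\ge3$ this holds because $0<n-1<2n-3$. For $n=2$, reversing the parameter turns $\varphi_{(\ell_1,\ell_2)}$ into $\varphi_{(\ell_2,\ell_1)}$. The cycle then lies in one closed $1$-cell, which is an arc.

Thus $\partial(Z_0\times E)\equiv Z''\times s_{n-1}$. Make the replacements
\[
 Z'\longrightarrow Z'+Z''+\partial Z_3,\qquad W\longrightarrow W+Z_0\times E+Z_3\times s_{n-1}.
\]
The hypotheses of $\mathrm P(b)$ still hold, and $\omega(W)$ is unchanged by Lemma~\ref{lem:omega}(iii). Now $Z'$ lies in $Y_{n-1}^c$.

\medskip\noindent
\textbf{Step 2: lowering $Z$.}
The product with $e_n$ induces a map
\[
 H_1(Y_n^b,Y_n^c)\longrightarrow H_n(Y_1^b,Y_1^c).
\]
By (M1) and Lemma~\ref{lem:cells}(i), these spaces have the same finite dimension. The map is onto by Proposition~\ref{prop:surgery}, so it is injective.

After Step 1, $Z\times e_n$ equals $\partial W$ modulo $Y_1^c$. Hence there is a $2$-chain $Z_2$ in $Y_n^b$ such that $Z+\partial Z_2$ lies in $Y_n^c$. Replace $(W,Z,Z')$ by
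\[
 (W+Z_2\times e_n,\ Z+\partial Z_2,\ Z'+Z_2).
\]
Again the hypotheses and $\omega(W)$ are preserved. Now $(Z,Z')$ is a pair below $c$.

\medskip\noindent
\textbf{Step 3: lowering $W$.}
The chain $W$ is now a relative cycle of $(Y_1^b,Y_1^c)$. By (M1) and Lemma~\ref{lem:cells}(ii), its class in $H_{n+1}(X,Y_1^c)$ is a sum of classes $[D\times e_k]$ with $k\in\{n,n+1\}$. Here $D$ lies in $Y_{k-1}^c$ and $\partial D$ lies in $Y_k^c$. We check that each boundary $\partial(D\times e_k)$ comes from a pair below $c$.

If $k=n$, then $\partial(D\times e_n)=\Phi(\partial D,D)$.

If $k=n+1$, use \eqref{eq:vanish} to add to $D$ a chain in $Y_{n+1}^c$ so that $\partial D$ lies in $B_{n+1}$. This does not change $[D\times e_{n+1}]$. Choose $D'$ in $Y_{n-1}^c$ with $\partial D'+D$ in $B_{n-1}$. By \eqref{eq:sigma},
\[
 \partial(D\times e_{n+1})\equiv D\times s_n=\Phi(D+\sigma D,\,D'+\sigma D').
\]

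Consequently $W+\sum D\times e_k$ differs by a boundary in $X$ from a chain $W'$ in $Y_1^c$, and $\partial W'$ is congruent to $\Phi$ of a pair below $c$. Lemma~\ref{lem:omega}(iii) and $\mathrm P(c)$ give $\omega(W)=\omega(W')=0$. This proves $\mathrm P(b)$, and the theorem follows.
\end{proof}

\begin{remark}\label{rem:scope}
The surgery reaches only those negative directions in which all passes of an iterate move together. When $i(\beta)=1$ there are no others, by Lemma~\ref{lem:iterate}(ii). When $i(\beta)=2$, there may be a further negative direction which separates the passes, and the argument no longer applies. For order $n-1$ this is the case we cannot exclude. A double iterate with $i(\beta)=n-1$ plays the same role in Theorem~\ref{thm:hill}. We do not claim that either bound is sharp.
\end{remark}

\end{document}
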